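\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\usepackage[british]{babel}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bb}{\mathfrak{B}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\hf}{\operatorname{hf}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Suf}{\operatorname{Suf}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
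\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Growth and degree of commutativity of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite finitely generated linear group, in any characteristic, with no infinite abelian normal subgroup, and let $X$ be an arbitrary finite generating set. It is first shown that the sphere of radius $n$ has between $\lambda^n$ and $Cn^r\lambda^n$ elements, where $\lambda$ is the growth rate.

The main result is that two elements chosen uniformly from the ball of radius $n$ commute with probability $O(n^{-c})$ for some $c>0$. This proves the conjecture of Antol\'in, Martino and Ventura on degree of commutativity for all these groups and all their finite generating sets. The class contains every finitely generated Zariski dense subgroup of a non-trivial connected semisimple group, discrete or not, and every non-trivial right-angled Artin group with trivial centre.
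\end{abstract}
\maketitle

\section{Introduction}
\label{s:intro}

Let $G$ be a group generated by a finite set $X$, and write $|g|$ for the length of a shortest word over $X^{\pm1}$ representing $g \in G$. The \emph{ball} and the \emph{sphere} of radius $n$ are
\[
B(n) := \{ g \in G \mid |g| \leq n \} \qquad\text{and}\qquad S(n) := \{ g \in G \mid |g| = n \}.
\]
The numbers $\bb(n) := |B(n)|$ are submultiplicative, so the \emph{growth rate} $\lambda := \lim_{n\to\infty} \bb(n)^{1/n}$ exists. When $\lambda>1$, counting in these sets is usually done through normal forms or through some kind of negative curvature. For the following groups neither is available in general.

\begin{defn}
A group is \emph{of semisimple type} if it is infinite, finitely generated and linear over some field, and has no infinite abelian normal subgroup.
\end{defn}

The first result determines the growth of such a group up to a polynomial factor.

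\begin{thm}
\label{t:growth}
Let $G$ be a group of semisimple type and let $X$ be any finite generating set. Then there are constants $C,r>0$ such that
\[
\lambda^n \leq |S(n)| \leq \bb(n) \leq Cn^r\lambda^n
\]
for all $n \geq 1$.
\end{thm}

For non-elementary hyperbolic groups no polynomial factor is needed \cite{coornaert}, whereas for $F_2 \times F_2$ with its standard generators one is. Valiunas \cite[Theorem 1]{valiunas} proved that $|S(n)|$ is comparable to $n^r\lambda^n$, for an integer $r \geq 0$, in every infinite group with rational growth series. Theorem \ref{t:growth} gives an upper bound of that shape without rationality. Its proof adapts the `generic product' which Quint \cite{quint}, building on \cite{ams,benoist}, constructed for Zariski dense discrete groups. Non-discrete groups are handled by using many absolute values at once, as in the work of Guentner, Higson and Weinberger \cite{ghw}.

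The main subject of this paper is the following invariant, introduced by Antol\'in, Martino and Ventura \cite{amv} as an analogue of the commuting probability of a finite group.

\begin{defn}
The \emph{degree of commutativity} of $G$ with respect to $X$ is
\[
\dc_X(G) := \limsup_{n\to\infty} d_n, \qquad\text{where}\qquad d_n := \frac{|\{(x,y) \in B(n)^2 \mid xy=yx\}|}{\bb(n)^2}.
\]
\end{defn}

They conjectured that $\dc_X(G)>0$ only when $G$ is virtually abelian \cite[Conjecture 1.6]{amv}, and their results cover groups of polynomial growth and hyperbolic groups. Tointon \cite{tointon} proved the analogue in which balls are replaced by random walks or F\o lner sets. For balls, Valiunas \cite{valiunas} verified the conjecture for a class of graph products, including right-angled Artin groups, with generating sets made up of vertex generators. Wreath products with $\Z$ were treated by Cox \cite{cox} and by de las Heras, Klopsch and Zozaya \cite{hkz}. More recently, Choi \cite{choi} and Ding and Yang \cite{dy} showed that in every word metric on an acylindrically hyperbolic group the generic element is a WPD loxodromic, and so has virtually cyclic centraliser. None of these results on balls applies to $\SL_3(\Z)$, or to $F_2\times F_2$ with a general generating set. The main result is as follows.

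\begin{thm}
\label{t:dc}
Let $G$ be a group of semisimple type and let $X$ be any finite generating set. Then there are constants $C,c>0$ such that the following hold for all $n \geq 1$.
\begin{enumerate}[(i)]
\item \label{i:sub} If $H_1,H_2 \leq G$ are subgroups with $[H_1,H_2]=1$, then
\[
\min\{ |H_1 \cap B(n)|, |H_2 \cap B(n)| \} \leq Cn^{-c}\,\bb(n).
\]
\item \label{i:dn} One has $d_n \leq Cn^{-c}$.
\end{enumerate}
In particular, $\dc_X(G)=0$.
\end{thm}

\begin{rmk}
Polynomial decay is the most that can hold in this generality, since for $F_2\times F_2$ with its standard generators $d_n$ is at least a positive multiple of $n^{-2}$ \cite[\S3.1]{valiunas}. The theorem does not cover all linear groups: nothing is claimed about infinite soluble groups, or about groups with infinite centre.
\end{rmk}

Two families of groups of semisimple type deserve mention.
\begin{enumerate}[(i)]
\item Finitely generated Zariski dense subgroups of non-trivial connected semisimple algebraic groups. These include $\SL_d(\Z)$, $\SL_d(\Z[t])$ and $\SL_d(\mathbb{F}_p[t])$ for $d \geq 3$, lattices in connected semisimple linear Lie groups without compact factors, their finitely generated thin subgroups, and finitely generated dense subgroups of $\operatorname{SO}(3)$.
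\item Non-trivial right-angled Artin groups with trivial centre, which are linear by \cite{hw}. For these groups Theorem \ref{t:dc} removes the restriction on the generating set in \cite{valiunas}.
\end{enumerate}

The proof of Theorem \ref{t:dc} inserts a bounded element into a geodesic and bounds the multiplicity of this operation. The same strategy appears in \cite{dy}, where hyperbolicity is what locates the insertion. In higher rank an insertion may slide along a flat, and the multiplicity may be polynomial. The new ingredient, Proposition \ref{p:insert}, shows that in each simple factor sliding is impossible for at least one of two commuting subgroups.

Section \ref{s:growth} sets up generic products and proves Theorem \ref{t:growth}, and Section \ref{s:dc} proves Theorem \ref{t:dc}. Standard facts about algebraic groups can be found in \cite{borel,carter}.

\section{Growth of linear groups}
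\label{s:growth}

From now on $G$ is of semisimple type and $X$ is fixed. The letter $C$ denotes a positive constant which may change from line to line. Unless stated otherwise, it depends only on $G$, $X$ and auxiliary choices made once and for all.

\subsection{Simple factors}

A \emph{simple group} will mean a simple algebraic group $\GG$ of adjoint type, split over the prime field. It is regarded as a closed subgroup of $\SL(\fg)=\SL_d$ through the adjoint representation. The basis of $\fg$ consists of weight vectors for a split maximal torus $\TT$, listed by decreasing height.

\begin{lem}
\label{l:structure}
There are a finite-index subgroup $\Lambda \leq G$, a finitely generated domain $R$ with fraction field $F$, simple groups $\GG_1,\ldots,\GG_\ell$ with $\ell\geq1$, and homomorphisms $\pi_j\colon \Lambda \to \GG_j(F)$ with matrix entries in $R$, such that:
\begin{enumerate}[(i)]
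\item $(\pi_1,\ldots,\pi_\ell)$ is injective;
\item for $N_j := \bigcap_{i\neq j} \ker\pi_i \leq \Lambda$, the group $\pi_j(N_j)$ is Zariski dense in $\GG_j$.
\end{enumerate}
\end{lem}

\begin{proof}
View $G$ as a matrix group over an algebraically closed field. Suppose that $G$ has an infinite soluble normal subgroup. Intersecting it with the identity component of its Zariski closure, one may assume that this closure is connected. The last non-trivial term of its derived series then has connected closure, so it is an infinite abelian normal subgroup of $G$. Hence all soluble normal subgroups of $G$ are finite.

Let $\mathbf{L}$ be the identity component of the closure of $G$. Factoring out the radical and passing to the adjoint group maps $\mathbf{L}$ onto a product of simple groups. By the previous paragraph the restriction to $G\cap\mathbf{L}$ has finite kernel. As $G$ is residually finite by Mal'cev's theorem, some finite-index subgroup $\Lambda$ embeds in a product of simple groups with Zariski dense projections.

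Choose $\Lambda$ and such an embedding with the number $\ell$ of factors minimal. If $N_j$ were finite, the $j$th factor could be dropped after shrinking $\Lambda$. So $\pi_j(N_j)$ is infinite. It is normalised by a dense subgroup of $\GG_j$, and hence is dense. Finally, let $R$ be generated by the entries of the images of a finite symmetric generating set of $\Lambda$.
\end{proof}

In particular $G$ is not virtually soluble, so $\lambda>1$ by the Tits alternative \cite{tits}. Note also that $\pi_j$ is injective on $N_j$.

Fix a right transversal $\cT \ni 1$ of $\Lambda$ in $G$, and an integer $L$ with $\cT\subseteq B(L)$. For each $x\in\Lambda$ fix a geodesic word. For $0\leq i\leq|x|$, let $x_i\in\Lambda$ be such that the prefix of length $i$ represents an element of $x_i\cT$. Then $x_0=1$, $x_{|x|}=x$, and
\begin{equation}
\label{e:path}
i-L \leq |x_i| \leq i+L, \qquad |x_i^{-1}x| \leq |x|-i+L, \qquad |x_i^{-1}x_{i+1}| \leq 2L+1.
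\end{equation}
Let $|x|_j$ be the word length of $\pi_j(x)$ with respect to the generating set $\pi_j(\Lambda\cap B(2L+1))$ of $\pi_j(\Lambda)$. By \eqref{e:path}, $|x|_j\leq|x|$.

\begin{prop}
\label{p:count}
There are constants $C,r>0$ such that, for all $m,n\geq1$, at most $Cm^r\bb(n)$ pairs $(a,b)\in\Lambda^2$ satisfy
\[
|a|+|b|\leq n \qquad\text{and}\qquad \min\{|a|_j,|b|_j\}\leq m \quad\text{for every } j.
\]
\end{prop}

Theorem \ref{t:growth} follows quickly from this.

\begin{proof}[Proof of Theorem \ref{t:growth}]
Sphere sizes are submultiplicative and have growth rate $\lambda$, which gives the lower bound. As $B(n)\subseteq(\Lambda\cap B(n+L))\cT$, Proposition \ref{p:count} gives
\[
\bb(n)^2 \leq |\cT|^2\,|\Lambda\cap B(n+L)|^2 \leq Cn^r\bb(2n+2L) \leq C_1n^r\bb(2n)
\]
for some constant $C_1$. Thus $\varphi(n):=\bb(n)/(C_1(2n)^r)$ satisfies $\varphi(n)^2\leq\varphi(2n)$. Iterating, $\varphi(n)\leq\varphi(2^in)^{1/2^i}$, and the right hand side tends to $\lambda^n$ as $i\to\infty$.
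\end{proof}

The rest of this section proves Proposition \ref{p:count}, with tools that will be used again in Section \ref{s:dc}. Fix $j$, and write $\GG=\GG_j$, $\Gamma=\pi_j(\Lambda)$ and $N=\pi_j(N_j)$.

\subsection{Places and generic expressions}

A \emph{place} is an embedding of $F$ in a field $K$ with an absolute value $|\cdot|_K$, where $K$ is either $\C$ or complete and discretely valued. It need not be locally compact. The next lemma is a variation on the discrete embeddability of fields in \cite{ghw}.

\begin{lem}
\label{l:places}
There are finite sets of places $\Pi_0,\Pi_1,\ldots$, of bounded cardinality, with the following property. For every $C_0\geq1$ there is $m\geq1$ such that, for any set $I$ of $m$ positive integers and any $C_1\geq1$, the set
\[
\Big\{ z\in R \;\Big|\; |z|_K\leq C_0 \text{ for } K\in\Pi_0, \quad |z|_K\leq C_1 \text{ for } K\in\textstyle\bigcup_{i\in I}\Pi_i \Big\}
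\]
is finite.
\end{lem}

\begin{proof}
By Noether normalisation, $F$ contains a polynomial ring $R_0$ over which every element of $R$ is integral. Here $R_0=\mathbb{F}_p[y_1,\ldots,y_t]$ in characteristic $p$, and $R_0=\Z[1/q][y_1,\ldots,y_t]$ for some integer $q\geq1$ in characteristic zero. The field $F$ is a finite extension of the fraction field $F_0$ of $R_0$. The minimal polynomial over $F_0$ of $z\in R$ has coefficients in $R_0$. A bound for $z$ at all extensions of an absolute value of $F_0$ bounds these coefficients in that absolute value. It is enough to confine the coefficients to a finite set.

Put into $\Pi_0$ the completions of $F$ at all extensions of the absolute value $f\mapsto2^{\deg f}$, omitting this if $t=0$. In characteristic $p$ this suffices, with $\Pi_i=\varnothing$ for $i\geq1$.

In characteristic zero, add to $\Pi_0$ the extensions of the $p$-adic Gauss norms for the primes $p$ dividing $q$. Choose points $\xi_1,\xi_2,\ldots\in\C^t$ whose coordinates are jointly algebraically independent. Let $\Pi_i$ consist of the embeddings $F\to\C$ extending evaluation at $\xi_i$. The bound $C_0$ controls the degrees and denominators of the coefficients. They therefore lie in a lattice in the space of real polynomials of degree at most some number depending on $C_0$. Let $m$ be the dimension of this space. Evaluation at any $m$ of the $\xi_i$ is injective on it, since the relevant determinant is a non-zero integer polynomial in their coordinates. So the bound $C_1$ leaves finitely many lattice points.
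\end{proof}

Let $P_M$ be the $F$-space of regular functions on $\GG$ given by polynomials of degree at most $M$ in the matrix entries. It is stable under left and right translations. Fix a basis of $P_M$ consisting of monomials, and put $P_M(K)=P_M\otimes_FK$. For a matrix over $K$, or an element of $P_M(K)$, let $\|\cdot\|$ be the largest absolute value of a coordinate.

\begin{defn}
Let $\cA\subseteq\Gamma^2$. A \emph{test of complexity $M$} on $\cA$ assigns to each place $K$ and each $(a,b)\in\cA$ a list of at most $M$ functions in $P_M(K)$. Given a finite set $\Sigma\subseteq N$, an \emph{expression} of $g\in\Gamma$ is a factorisation $g=asb$ with $(a,b)\in\cA$ and $s\in\Sigma$. It is \emph{$\eta$-generic at $K$} if $|f(s)|_K\geq\eta\|f\|$ for every $f$ in the list assigned to $K$ and $(a,b)$.
\end{defn}

The following lemma allows one to work at one place at a time.

\begin{lem}
\label{l:global}
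Consider a family of sets $\cA\subseteq\Gamma^2$, each equipped with a number $Q_\cA\geq1$ and a test, all tests having the same complexity $M$. Assume:
\begin{itemize}
\item[(L)] For every place $K$, finite $\Sigma\subseteq N$ and $\eta>0$ there is a constant $C'$ such that, for all $\cA$ and $g$, the expressions of $g$ which are $\eta$-generic at $K$ fall into at most $C'Q_\cA$ classes, with $\|a^{-1}a'\|\leq C'$ whenever $asb$ and $a's'b'$ lie in the same class.
\end{itemize}
Then there are a finite set $\Sigma\subseteq N$ and constants $C,r>0$ such that each $\cA$ admits a map $\sigma\colon\cA\to\Sigma$ for which $(a,b)\mapsto a\,\sigma(a,b)\,b$ is at most $CQ_\cA^r$-to-one.
\end{lem}

\begin{proof}
Let $e=\dim P_M$. There is a sequence in $N$ any $e$ terms of which give linearly independent evaluation functionals on $P_M$. Indeed, each new term only has to avoid the zeros of finitely many non-zero functions, and $N$ is dense in the irreducible variety $\GG$. Let $\Sigma$ consist of $4eM\max_i|\Pi_i|$ terms of this sequence.

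Evaluations at any $e$ points of $\Sigma$ are coordinates on $P_M(K)$. So for each place $K$ there is $\eta_K>0$ such that every $f\in P_M(K)$ satisfies $|f(s)|_K\geq\eta_K\|f\|$ for all but fewer than $e$ elements $s\in\Sigma$. Say that $s$ is \emph{good for $i$}, given $(a,b)\in\cA$, if $asb$ is $\eta_K$-generic at every $K\in\Pi_i$. For each $i$, at most a quarter of $\Sigma$ is not good for $i$.

Let $C_0\geq1$ bound the constants which (L) gives for $\Sigma$ and $\eta_K$ at the places $K\in\Pi_0$. Take $m$ from Lemma \ref{l:places}. By Markov's inequality, at most half of $\Sigma$ fails to be good for more than $m$ of the indices $1,\ldots,2m$. One can therefore choose $\sigma(a,b)\in\Sigma$ and an $m$-element set $I(a,b)\subseteq\{1,\ldots,2m\}$ so that $\sigma(a,b)$ is good for $0$ and for all $i\in I(a,b)$.

Fix $g$, and consider its expressions $a\,\sigma(a,b)\,b$ with a given value $I$ of $I(a,b)$. Apply (L) at each place in $\Pi_0\cup\bigcup_{i\in I}\Pi_i$ and take the common refinement. This gives at most $CQ_\cA^r$ classes, where $r=(m+1)\max_i|\Pi_i|$. Within one class, Lemma \ref{l:places} confines $a^{-1}a'$ to a finite set independent of $\cA$ and $g$. There are boundedly many sets $I$, and an expression of $g$ is determined by its first two factors, so the result follows.
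\end{proof}

\subsection{Cartan decompositions}
\label{ss:cartan}

Let $x_\beta$ parametrise the root subgroup $\UU_\beta$ of $\GG$. The subgroups $\UU^+$ and $\UU^-$ generated by the positive and the negative root subgroups are upper and lower unitriangular. Put $\BB^-=\UU^-\TT$. Multiplication is an isomorphism from $\BB^-\times\UU^+$ onto the \emph{big cell} $\{\Delta\neq0\}$, where $\Delta$ is the top left minor of size $\dim\UU^+$. The left translates of the big cell by representatives of the Weyl group cover $\GG$. All these objects are defined over the prime field.

Fix a place $K$. By the Cartan decomposition, each $g\in\GG(K)$ can be written as
\[
g=k_g\,t_g\,l_g,
\]
where $k_g,l_g$ lie in a fixed bounded subgroup, and $t_g\in\TT(K)$ satisfies $|\beta(t_g)|_K\geq1$ for all positive roots $\beta$. See \cite[Theorem 7.39]{knapp} for $K=\C$ and \cite[(4.4.3)]{bt} otherwise. Fix one such decomposition for every $g$, and define
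\[
\Delta_{a,b}(x):=\Delta(l_a\,x\,k_b).
\]

Constants will be obtained by passing to an ultrapower $\KK$ of $K$ along a non-principal ultrafilter on the positive integers. The elements represented by bounded sequences form a valuation ring $\OO$ which contains $K$. Its maximal ideal consists of the sequences tending to $0$ along the ultrafilter. A bar denotes reduction modulo this ideal, and $\Bbbk$ is an algebraic closure of the residue field. Let $\nu$ be the quotient map from $\KK^\times$ to the ordered group $\KK^\times/\OO^\times$, written additively, with $\nu(z)\leq0$ if and only if $z\in\OO$.

Write $[t]$ for the class of $t\in\TT(\KK)$ in $\TT(\KK)/\TT(\OO)$, also written additively. Call $t$ \emph{dominant} if $\nu(\beta(t))\geq0$ for all positive roots $\beta$. In that case
\begin{equation}
\label{e:contract}
t\,\BB^-(\OO)\,t^{-1}\subseteq\GG(\OO) \qquad\text{and}\qquad t^{-1}\,\UU^+(\OO)\,t\subseteq\GG(\OO).
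\end{equation}
Moreover, for every $w$ in the Weyl group, $[t]-w[t]$ is a combination of simple coroots with non-negative coefficients in $\KK^\times/\OO^\times$, because the corresponding statement holds for the fundamental coweights.

\begin{lem}
\label{l:frame}
Let $t,t'\in\TT(\KK)$ be dominant, and let $y\in\GG(\OO)$ satisfy $t^{-1}yt'\in\GG(\OO)$. Then $[t]=[t']$. Moreover, $t_1^{-1}yt_1\in\GG(\OO)$ whenever both $t_1$ and $t_1^{-1}t$ are dominant.
\end{lem}

\begin{proof}
For some Weyl group representative $w$, the element $\Delta(w^{-1}y)$ is a unit. So $y=wu^-\tau u^+$ with $u^\pm\in\UU^\pm(\OO)$ and $\tau\in\TT(\OO)$. By \eqref{e:contract} and the hypothesis, the lower triangular matrix
\[
(w^{-1}t^{-1}w\,t')\,(t'^{-1}u^-t')
\]
lies in $\GG(\OO)$. The first factor is its diagonal, so both factors lie in $\GG(\OO)$. Thus $[t']=w^{-1}[t]$. Then $[t]-[t']$ and $[t']-[t]$ are both non-negative combinations of simple coroots, so $[t]=[t']$ and $w$ fixes $[t]$.

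Put $t_2=t_1^{-1}t$. The non-negative combinations $[t_1]-w[t_1]$ and $[t_2]-w[t_2]$ sum to zero. Hence $w$ fixes $[t_1]$, which means that $t_1^{-1}wt_1\in\GG(\OO)$. Write $u^-=\prod_{\beta>0}x_{-\beta}(z_\beta)$. Since $t'^{-1}u^-t'\in\GG(\OO)$, one has $\beta(t)z_\beta\in\OO$ for all $\beta>0$, and therefore $\beta(t_1)z_\beta\in\OO$. So $t_1^{-1}u^-t_1\in\GG(\OO)$. The remaining factor $t_1^{-1}\tau u^+t_1$ lies in $\GG(\OO)$ by \eqref{e:contract}.
\end{proof}

Fix a finite set $\Sigma\subseteq N$ and $\eta>0$. A \emph{limit expression} is a sequence of factorisations $g=asb$ in $\Gamma$ with $s\in\Sigma$ and $|\Delta_{a,b}(s)|_K\geq\eta\|\Delta_{a,b}\|$. The letters $g,a,s,b,k_a,t_a,\ldots$ then also denote the corresponding elements of $\GG(\KK)$. Note that $s\in\Sigma$ still holds, as $\Sigma$ is finite.

\begin{lem}
\label{l:limit}
Let $g=asb$ be a limit expression. Then $l_ask_b=vu$ with $v\in\BB^-(\OO)$ and $u\in\UU^+(\OO)$, one has $[t_g]=[t_a]+[t_b]$, and there is $h\in\GG(\OO)$ such that
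\begin{equation}
\label{e:ab}
a=k_g\,t_a\,h\,v^{-1}l_a, \qquad b=k_b\,u^{-1}h^{-1}\,t_a^{-1}t_g\,l_g.
\end{equation}
Let $g=a's'b'$ be another limit expression and put $\theta=t_a^{-1}t_{a'}$. Then $\theta^{-1}h\theta\in\GG(\OO)$. Furthermore, $a^{-1}a'\in\GG(\OO)$ if and only if $[\theta]=0$.
\end{lem}

\begin{proof}
The function $\Delta_{a,b}$ has coefficients in $\OO$, and its reduction is a translate of $\Delta$, so is non-zero. Hence $\Delta_{a,b}(s)$ is a unit, which gives $v$ and $u$. Now
\[
k_gt_gl_g=asb=k_a(t_avt_a^{-1})\cdot t_at_b\cdot(t_b^{-1}ut_b)l_b.
\]
By \eqref{e:contract}, both $y:=k_g^{-1}k_at_avt_a^{-1}$ and $t_g^{-1}y\,t_at_b$ lie in $\GG(\OO)$. Lemma \ref{l:frame} gives $[t_g]=[t_a]+[t_b]$ and $h:=t_a^{-1}yt_a\in\GG(\OO)$. The formula for $a$ follows from the definition of $h$, and that for $b$ from $b=s^{-1}a^{-1}g$.

As also $[t_g]=[t_{a'}]+[t_{b'}]$, Lemma \ref{l:frame} applies with $t_1=t_{a'}$. It shows that $\theta^{-1}h\theta=t_{a'}^{-1}yt_{a'}$ lies in $\GG(\OO)$. Finally, \eqref{e:ab} gives $a^{-1}a'\in\GG(\OO)\,\theta\,\GG(\OO)$.
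\end{proof}

\begin{proof}[Proof of Proposition \ref{p:count}]
Let $\cA_m\subseteq\Gamma^2$ be the set of pairs with at least one member of word length at most $m$. Give it the test consisting of $\Delta_{a,b}$ alone, and put $Q_{\cA_m}=m^d$.

To check (L), fix $K$, $\Sigma$ and $\eta$. If $a$ has length at most $m$, the logarithms of the absolute values of the diagonal entries of $t_a$ are $O(m)$. Classify such expressions by the integer parts of these logarithms, and classify the remaining ones in the same way using $t_b$. This gives $O(m^d)$ classes. If $\|a^{-1}a'\|$ were not uniformly bounded within classes, there would be limit expressions $asb=a's'b'$ with $a^{-1}a'\notin\GG(\OO)$ and with $[t_a]=[t_{a'}]$ or $[t_b]=[t_{b'}]$. This contradicts Lemma \ref{l:limit}.

Thus Lemma \ref{l:global} gives a map $\sigma_j$ for each $j$. For a pair $(a,b)$ as in the statement, let $s_j\in N_j$ be the lift of $\sigma_j(\pi_j(a),\pi_j(b))$, and put $g=as_1\cdots s_\ell b\in B(n+C)$. Each $\pi_j(g)$ determines $(\pi_j(a),\pi_j(b))$ up to a number of possibilities polynomial in $m$. So $(a,b)\mapsto g$ is at most $Cm^r$-to-one for some $r$. Since $\bb(n+C)\leq\bb(C)\bb(n)$, the result follows.
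\end{proof}

\section{Degree of commutativity}
\label{s:dc}

\subsection{Preliminaries}
\label{ss:prelim}

The first lemma shows that part \eqref{i:sub} of Theorem \ref{t:dc} implies part \eqref{i:dn}, after adjusting the constants. Its proof is an instance of dependent random choice \cite{fs}.

\begin{lem}
\label{l:chain}
There is $\kappa\geq1$ such that, for every $n$, there are commuting subgroups $H_1,H_2\leq G$ each containing at least $(d_n/4)^\kappa\,\bb(n)$ elements of $B(n)$.
\end{lem}

\begin{proof}
Let $\mu$ be the uniform probability measure on $B(n)$. For $H\leq G$ put
\[
\varepsilon(H)=\sum_{x\in H}\mu(x)\,\mu(C_G(x)),
\]
so that $\varepsilon(G)=d_n$ and $\varepsilon(H)\leq\mu(H)$. Suppose that $\mu(C_G(H))<\varepsilon(H)/2$, and let $f(x)=\mu(C_G(x)\setminus C_G(H))$. Then $\sum_{x\in H}\mu(x)f(x)\geq\varepsilon(H)/2$, and the Cauchy--Schwarz inequality gives
\[
\sum_{y\notin C_G(H)}\mu(y)\,\varepsilon(H\cap C_G(y))=\sum_{x\in H}\mu(x)\,\mu(C_G(x))f(x)\geq\sum_{x\in H}\mu(x)f(x)^2\geq\frac{\varepsilon(H)^2}{4}.
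\]
So some proper subgroup $H'=H\cap C_G(y)$ of $H$ satisfies $\varepsilon(H')/4\geq(\varepsilon(H)/4)^2$.

Start with $H=G$ and repeat this step while possible. A centraliser in $G$ is the intersection of $G$ with its own linear span, so the number of steps is at most some $k$ depending only on $G$. The final subgroup satisfies $\varepsilon(H)/4\geq(d_n/4)^{2^k}$ and $\mu(C_G(H))\geq\varepsilon(H)/2$. Take $H_1=H$ and $H_2=C_G(H)$.
\end{proof}

Now let $\GG$, $\Gamma$ and $N$ again refer to one factor. Let $\deg\GG$ be the degree of $\GG$ as a subvariety of the space of $d\times d$ matrices, and put $D=(d+1)\deg\GG$. For a set $Z$ of points of $\GG$ over an extension of $F$, let $\hf(Z)$ be the dimension of the space of functions on $Z$ given by polynomials of degree at most $D$. This number is unchanged by translating $Z$ or by extending the field.

\begin{defn}
\label{d:thin}
A set $Z\subseteq\GG(F)$ is \emph{narrow} if there is a subspace $E\subseteq\fg(F)$ such that all elements of $Z$ have the same restriction to $E$, and
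\[
\hf(Z)<\binom{D+\dim E+1}{D}.
\]
\end{defn}

Subsets of narrow sets are narrow. The inequality is a version of `$\dim Z\leq\dim E$' which survives degeneration. Indeed, a closed set $Y$ over an algebraically closed field has a component on which $\dim Y$ matrix entries are algebraically independent, so
\begin{equation}
\label{e:hf}
\hf(Y)\geq\binom{D+\dim Y}{D} \qquad\text{if } Y\neq\varnothing.
\end{equation}

\begin{lem}
\label{l:thin}
If $H_1,H_2\leq\GG(F)$ commute, then one of them has the property that all its right cosets in $\GG(F)$ are narrow.
\end{lem}

\begin{proof}
Work over an algebraic closure of $F$. Let $\mathbf{C}_1$ be the centraliser of $H_2$ in $\GG$, and $\mathbf{C}_2$ that of $\mathbf{C}_1$, both with their reduced structure. These groups commute, $H_i\leq\mathbf{C}_i$, and each $\mathbf{C}_i$ is the intersection of $\GG$ with a linear space of matrices. Only these properties are used, so one may assume that $\dim\mathbf{C}_1\leq\dim\mathbf{C}_2$.

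Let $E\subseteq\fg(F)$ be the fixed space of $H_1$. Since $H_1$ fixes the Lie algebra of $\mathbf{C}_2$ pointwise, $\dim E\geq\dim\mathbf{C}_1$. By B\'ezout's inequality \cite[Example 8.3.1]{fulton}, the degrees of the components of $\mathbf{C}_1$ sum to at most $\deg\GG$. Chardin \cite{chardin} proved that the Hilbert function of a reduced equidimensional variety $Y$ is at most $\deg Y\cdot\binom{D+\dim Y}{D}$ in degree $D$. As $\dim E\leq d$, the choice of $D$ gives
\[
\hf(H_1)\leq\deg\GG\cdot\binom{D+\dim E}{D}<\frac{D+\dim E+1}{\dim E+1}\binom{D+\dim E}{D}=\binom{D+\dim E+1}{D}.
\]
So the subspace $g^{-1}E$ shows that $H_1g$ is narrow.
\end{proof}

The key result says that on narrow sets the polynomial loss in Proposition \ref{p:count} disappears.

\begin{prop}
\label{p:insert}
There are a finite set $\Sigma\subseteq N$ and a constant $C$ with the following property. For every narrow set $Z$, the set $\cA_Z=\{(a,b)\in\Gamma^2\mid ab\in Z\}$ admits a map $\sigma\colon\cA_Z\to\Sigma$ such that $(a,b)\mapsto a\,\sigma(a,b)\,b$ is at most $C$-to-one.
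\end{prop}

What remains is divided into three parts:
\begin{enumerate}[(i)]
\item deducing Theorem \ref{t:dc} from Proposition \ref{p:insert} (subsection \ref{ss:comm});
\item ruling out certain symmetries of a degeneration of a narrow set (subsection \ref{ss:rad});
\item showing that these symmetries would arise if Proposition \ref{p:insert} failed (subsection \ref{ss:insert}).
\end{enumerate}

\subsection{Commuting subgroups}
\label{ss:comm}

\begin{proof}[Proof of Theorem \ref{t:dc}, assuming Proposition \ref{p:insert}]
By Lemma \ref{l:chain} it is enough to prove part \eqref{i:sub}. Let $\delta\,\bb(n)$ be the smaller of $|H_1\cap B(n)|$ and $|H_2\cap B(n)|$. No constant below depends on $n$, $H_1$ or $H_2$.

Define $\rho>0$ by $\bb(1)^\rho=\lambda^{1/2}$. At most $\bb(L)\lambda^{-n/2}\bb(n)$ elements of $G$ have length at most $\rho n+L$. One may assume that $\delta\geq2\bb(L)\lambda^{-n/2}$, as otherwise there is nothing to prove. For $k=1,2$, discard these short elements from $H_k\cap B(n)$, keep the most populated coset $\Lambda\tau_k$ with $\tau_k\in\cT$, and multiply on the right by $\tau_k^{-1}$. This produces sets $A_k\subseteq\Lambda$ with
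\[
|A_k|\geq\delta\,\bb(n)/C \qquad\text{and}\qquad \rho n<|x|\leq n+L \quad\text{for all } x\in A_k.
\]
Each $A_k$ lies in a single right coset of $H_k\cap\Lambda$. By Lemma \ref{l:thin} there is a partition $\{1,\ldots,\ell\}=J_1\sqcup J_2$, possibly with an empty part, such that $\pi_j(A_k)$ is narrow for all $j\in J_k$.

\emph{Step 1: geodesics barely move in the narrow factors.} Let $j\in J_k$, and take $\sigma$ from Proposition \ref{p:insert} for $Z=\pi_j(A_k)$. For $x\in A_k$ put $\Xi_j(x)=\{\pi_j(x_i)\mid0\leq i\leq|x|\}$. Given $z\in\Xi_j(x)$, choose $i$ with $\pi_j(x_i)=z$. Let $s\in N_j$ be the lift of $\sigma(z,z^{-1}\pi_j(x))$, and put
\[
g=x_i\,s\,(x_i^{-1}x).
\]
Then $g\in B(n+C)$ by \eqref{e:path}. The element $\pi_j(g)$ determines the pair $(z,\pi_j(x))$ up to $C$ possibilities, and $\pi_{j'}(g)=\pi_{j'}(x)$ for $j'\neq j$. So $(x,z)\mapsto g$ is at most $C$-to-one, and
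\[
\sum_{x\in A_k}|\Xi_j(x)|\leq C\,\bb(n)\leq C|A_k|/\delta.
\]
After discarding at most half of $A_k$, one therefore has $|\Xi_j(x)|\leq C/\delta$ for all $x\in A_k$ and $j\in J_k$. The set $\Xi_j(x)$ contains $1$ and $\pi_j(x)$, and by \eqref{e:path} it is connected in the Cayley graph of $\pi_j(\Lambda)$. Hence
\begin{equation}
\label{e:short}
|x_i|_j\leq C/\delta \quad\text{and}\quad |x_i^{-1}x|_j\leq C/\delta \qquad\text{for } x\in A_k,\ j\in J_k,\ 0\leq i\leq|x|.
\end{equation}

\emph{Step 2: exchanging suffixes.} For $0\leq i\leq\rho n$ put
\[
\Pre_k^i=\{x_i\mid x\in A_k\} \qquad\text{and}\qquad \Suf_k^i=\{x_i^{-1}x\mid x\in A_k\}.
\]
Clearly $|\Pre_k^i|\,|\Suf_k^i|\geq|A_k|$. The inequality of arithmetic and geometric means gives
\[
|\Pre_1^i\times\Suf_2^i|+|\Pre_2^i\times\Suf_1^i|\geq2\sqrt{|A_1||A_2|}\geq\delta\,\bb(n)/C.
\]
Let $\mathcal{M}$ be the union of these two products over all $i$. By \eqref{e:path} a pair lies in at most $2(2L+1)$ of them, so $|\mathcal{M}|\geq n\delta\,\bb(n)/C$.

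On the other hand, every $(a,b)\in\mathcal{M}$ satisfies $|a|+|b|\leq n+3L$. One member of the pair comes from $A_1$ and the other from $A_2$, so \eqref{e:short} gives $\min\{|a|_j,|b|_j\}\leq C/\delta$ for every $j$. Proposition \ref{p:count} now yields $|\mathcal{M}|\leq C\delta^{-r}\bb(n)$. Comparing the two bounds, $\delta\leq Cn^{-1/(r+1)}$.
\end{proof}

\subsection{Unipotent radicals}
\label{ss:rad}

In this subsection $\GG$ is taken over an arbitrary algebraically closed field. For a simple root $\alpha$, let $\Psi_\alpha$ be the set of roots in which $\alpha$ has a positive coefficient. Let $\VV_\alpha^\pm$ be the product of the root subgroups for $\pm\Psi_\alpha$, with Lie algebra $\fv_\alpha^\pm$. These are the unipotent radicals of two opposite maximal parabolic subgroups. The next lemma is standard; a proof is included to make clear that it holds in every characteristic.

\begin{lem}
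\label{l:radical}
The normal closure of $\UU_{\pm\alpha}$ in $\UU^\pm$ contains $\VV_\alpha^\pm$. Every vector of $\fg$ fixed by $\VV_\alpha^\pm$ lies in $\fv_\alpha^\pm$.
\end{lem}

\begin{proof}
By symmetry, take the sign $+$. The normal closure $\VV$ is closed, connected and normalised by $\TT$. It is therefore the product, in any order, of the root subgroups which it contains \cite[Proposition 14.4]{borel}. One shows that $\UU_\beta\leq\VV$ for $\beta\in\Psi_\alpha$ by induction on the height of $\beta$. If $\beta\neq\alpha$, choose a simple root $\alpha'$ such that $\beta-\alpha'$ is a root. Let $\beta'=\beta-i\alpha'$ be the lowest root of the $\alpha'$-string through $\beta$; it is positive. One of $\alpha'$, $\beta'$ lies in $\Psi_\alpha$, so $[\UU_{\alpha'},\UU_{\beta'}]\leq\VV$. As $\beta'$ is lowest in its string, the constant belonging to $\beta'+i\alpha'$ in Chevalley's commutator formula is $\pm1$ \cite[\S4.3 and Theorem 5.2.2]{carter}. Hence $\UU_\beta\leq\VV$.

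The fixed space of $\VV_\alpha^+$ is stable under the standard Levi subgroup, which contains $\TT$. So it is a sum of root spaces $\fg_\zeta$ and a subspace of the Lie algebra $\mathfrak{t}$ of $\TT$. The set $\Psi_\alpha$ contains the sum of the simple roots along each path from $\alpha$ in the Dynkin diagram. It thus generates the root lattice, which is the character group of $\TT$. A fixed vector in $\mathfrak{t}$ is killed by the differentials of all $\beta\in\Psi_\alpha$, and so is zero.

If $\fg_\zeta$ is fixed, the representation theory of $\SL_2$ gives $\langle\zeta,\beta^\vee\rangle\geq0$ for all $\beta\in\Psi_\alpha$. This excludes $\zeta\in-\Psi_\alpha$. If $\zeta$ were a root of the Levi subgroup, then $\fg_{-\zeta}$ would be fixed too, making $\zeta$ orthogonal to the spanning set $\Psi_\alpha$. So $\zeta\in\Psi_\alpha$.
\end{proof}

\begin{lem}
\label{l:rigid}
Let $Y\subseteq\GG$ be a non-empty closed set whose elements all have the same restriction to a subspace $E\subseteq\fg$, with $\dim Y\leq\dim E$. Let $\gamma$ be a cocharacter of $\TT$ such that $Y$ is stable under conjugation by $\gamma$, and $\VV_\alpha^-\,Y\,\VV_\alpha^+=Y$ for every simple root $\alpha$ with $\langle\alpha,\gamma\rangle\neq0$. Then $\gamma$ is trivial.
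\end{lem}

\begin{proof}
Suppose that $\langle\alpha,\gamma\rangle\neq0$ for a simple root $\alpha$, and pick $y\in Y$. Since $y\VV_\alpha^+\subseteq Y$, the group $\VV_\alpha^+$ fixes $E$ pointwise, and $\dim\fv_\alpha^+\leq\dim Y\leq\dim E$. By Lemma \ref{l:radical}, $E=\fv_\alpha^+$.

In particular $E$ determines $\alpha$, so $\gamma$ pairs trivially with all other simple roots. The weights of $\gamma$ on $\fv_\alpha^+$ are then non-zero and of one sign, and those on $\fv_\alpha^-$ have the other sign.

Since $\VV_\alpha^-y\subseteq Y$, the group $\VV_\alpha^-$ fixes $yE$ pointwise, so $yE\subseteq\fv_\alpha^-$. Finally, every conjugate $\gamma(z)y\gamma(z)^{-1}$ lies in $Y$ and so agrees with $y$ on $E$. Thus $y$ restricts to an injective $\gamma$-equivariant map $\fv_\alpha^+\to\fv_\alpha^-$, which is impossible.
\end{proof}

\subsection{Insertions in narrow sets}
\label{ss:insert}

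\begin{proof}[Proof of Proposition \ref{p:insert}]
The plan is to apply Lemma \ref{l:global} to the sets $\cA_Z$, with $Q_{\cA_Z}=1$.

\emph{Step 1: the test.} The group $\GG\times\GG$ acts on $\GG$ by $(x,y)\cdot z=xzy^{-1}$. It therefore acts on $P_D$ and on $\bigwedge^wP_D$, where $w=\dim P_D-\hf(Z)$. The monomial basis of $P_D$ gives a basis of $\bigwedge^wP_D$ consisting of weight vectors for $\TT\times\TT$. Coordinates in this basis are indexed by $\iota$, and $\supp$ denotes the set of non-zero coordinates of a vector or a matrix. For a two-sided translate $Z'$ of $Z$, the functions of degree at most $D$ vanishing on $Z'$ form a $w$-dimensional space. Call a generator of its top exterior power a \emph{vector of $Z'$}. If $\omega$ is a vector of $Z'$, then $(x,y)\omega$ is a vector of $xZ'y^{-1}$.

Given a place $K$ and $(a,b)\in\cA_Z$, choose a vector $\omega_0$ of $l_aa^{-1}Zb^{-1}k_b$ whose largest coordinate has absolute value $1$. When $\Delta_{a,b}(x)\neq0$, write $l_axk_b=v(x)u(x)$ with $v(x)\in\BB^-$ and $u(x)\in\UU^+$, and define
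\begin{equation}
\label{e:test}
f_\iota(x)=\Delta_{a,b}(x)^{D'}\cdot\big((v(x)^{-1},u(x))\,\omega_0\big)_\iota.
\end{equation}
The two factors of an element of the big cell, and their inverses, are polynomial in its entries and in $1/\Delta$. So for a suitable $D'$, depending only on $\GG$, the $f_\iota$ extend to regular functions on $\GG$ of bounded degree. The test consists of $\Delta_{a,b}$ and all the $f_\iota$. Its complexity depends only on $\GG$.

\emph{Step 2: passing to the limit.} Fix $K$, $\Sigma$ and $\eta$, and put $Q=2^{2^{\dim P_D}+d^2}$. It is enough to find $C'$ such that, for all $Z$ and $g$, any $Q+1$ expressions of $g$ which are $\eta$-generic at $K$ include two with $\|a^{-1}a'\|\leq C'$. Indeed, a maximal family with no such close pair then has at most $Q$ members, and every generic expression is close to one of them. This gives (L) with a larger constant.

Suppose that there is no such $C'$. Take a sequence of counterexamples with $C'\to\infty$ and pass to the ultrapower. This gives a set $Z\subseteq\GG(\KK)$ and a subspace $E\subseteq\fg(\KK)$ satisfying the two conditions of Definition \ref{d:thin}. It also gives $Q+1$ limit expressions $g=asb$ with $ab\in Z$, such that $a^{-1}a'\notin\GG(\OO)$ for any two of them.

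Consider one of these expressions, with $v,u,h$ as in Lemma \ref{l:limit}. Put $p=v^{-1}l_a$ and $q=k_bu^{-1}$, both of which lie in $\GG(\OO)$. Then $\omega:=(v^{-1},u)\omega_0$ is a vector of
\[
Z_1:=p\,a^{-1}Zb^{-1}q.
\]
It has coordinates in $\OO$, and $\bar\omega\neq0$. The functions $f_\iota$ also have coefficients in $\OO$.

If $\iota\notin\supp\bar\omega$, then $\bar f_\iota(s)=0$, and genericity forces $\bar f_\iota=0$. In the reduction of \eqref{e:test}, the pair $(v(x)^{-1},u(x))$ takes every value in $\BB^-(\Bbbk)\times\UU^+(\Bbbk)$. So the coordinate $\iota$ vanishes on the whole orbit of $\bar\omega_0$ under this group, which is also the orbit of $\bar\omega$. In particular,
\begin{equation}
\label{e:supp}
\supp\big((y,y')\bar\omega\big)\subseteq\supp\bar\omega \qquad\text{for all } (y,y')\in\UU^-(\Bbbk)\times\UU^+(\Bbbk).
\end{equation}

\emph{Step 3: finding a cocharacter.} Put $\psi=(h,h)\omega$. By \eqref{e:ab}, this is a vector of
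\begin{equation}
\label{e:common}
hZ_1h^{-1}=t_a^{-1}\,\big(k_g^{-1}Z\,l_g^{-1}t_g^{-1}\big)\,t_a.
\end{equation}
The set in brackets is the same for all $Q+1$ expressions. The pair $(\supp\bar\psi,\supp\bar h)$ takes at most $Q$ values, so two expressions share it. Mark the objects belonging to the second by primes, and put $\theta=t_a^{-1}t_{a'}$. By Lemma \ref{l:limit}, $[\theta]\neq0$.

The characters $\chi$ of $\TT$ with $\nu(\chi(\theta))=0$ thus form a proper subgroup of the character group, with torsion-free quotient. So there is a non-trivial cocharacter $\gamma$ such that
\begin{equation}
\label{e:gamma}
\nu(\chi(\theta))=0\quad\Longrightarrow\quad\langle\chi,\gamma\rangle=0.
\end{equation}

By \eqref{e:common}, $\psi'$ is a scalar multiple of $(\theta^{-1},\theta^{-1})\psi$. Let $\chi_\iota$ be the weight of the diagonally embedded $\TT$ on the coordinate $\iota$. For $\iota\in\supp\bar\psi$ both $\psi_\iota$ and $\psi'_\iota$ are units, so $\nu(\chi_\iota(\theta))$ is the same for all such $\iota$. By \eqref{e:gamma}, $\bar\psi$ is an eigenvector of $(\gamma,\gamma)$.

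Next, Lemma \ref{l:limit} shows that both $\theta^{-1}h\theta$ and $\theta h'\theta^{-1}$ lie in $\GG(\OO)$. If $(i,i')\in\supp\bar h$, then $h_{ii'}$ and $h'_{ii'}$ are units. The diagonal entries of $\theta$ then satisfy $\theta_{i'}/\theta_i\in\OO$ and $\theta_i/\theta_{i'}\in\OO$. By \eqref{e:gamma}, $\gamma$ commutes with $\bar h$. Therefore $\bar\omega=(\bar h,\bar h)^{-1}\bar\psi$ is an eigenvector of $(\gamma,\gamma)$ as well.

\emph{Step 4: unipotent symmetries.} Let $\Omega$ be the orbit of $\bar\omega$ under $\UU^-(\Bbbk)\times\UU^+(\Bbbk)$. By \eqref{e:supp}, all of $\Omega$ lies in a single weight space of $(\gamma,\gamma)$. Hence, for $y\in\UU^-(\Bbbk)$ and $z\in\Bbbk^\times$, the elements $(y,1)$ and $(\gamma(z)y\gamma(z)^{-1},1)$ act in the same way on $\Omega$.

Let $\alpha$ be a simple root with $\langle\alpha,\gamma\rangle\neq0$. Every element of $\UU_{-\alpha}$ has the form $y^{-1}\gamma(z)y\gamma(z)^{-1}$ with $y\in\UU_{-\alpha}$, so $\UU_{-\alpha}\times1$ acts trivially on $\Omega$. The kernel of the action of $\UU^-\times1$ on $\Omega$ is a normal subgroup, so by Lemma \ref{l:radical} it contains $\VV_\alpha^-\times1$. The same argument applies to $1\times\VV_\alpha^+$. Thus $\VV_\alpha^-\times\VV_\alpha^+$ fixes $\bar\omega$.

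\emph{Step 5: the contradiction.} Let $W\subseteq P_D(\KK)$ be the space of functions vanishing on $Z_1$. As $\OO$ is a valuation ring, the elements of $W$ with coefficients in $\OO$ form a free direct summand of $P_D\otimes_F\OO$. Their reductions span a $w$-dimensional space $\bar W\subseteq P_D(\Bbbk)$ whose top exterior power is generated by $\bar\omega$. Let $Y\subseteq\GG(\Bbbk)$ be the zero set of $\bar W$. By Steps 3 and 4, $Y$ is stable under conjugation by $\gamma$, and $\VV_\alpha^-Y\VV_\alpha^+=Y$ for every simple root $\alpha$ with $\langle\alpha,\gamma\rangle\neq0$.

Since $ab\in Z$, the element $pq$ lies in $Z_1\cap\GG(\OO)$, so its reduction lies in $Y$. Thus $Y\neq\varnothing$. Moreover $\hf(Y)\leq\dim P_D-w=\hf(Z)$, so Definition \ref{d:thin} and \eqref{e:hf} give $\dim Y\leq\dim E$.

Finally, all elements of $Z_1$ agree with $pq$ on $E_1:=q^{-1}bE$. For $e\in E_1\cap\fg(\OO)$, the coordinates of $z\mapsto ze-pqe$ therefore lie in $W$, and they have coefficients in $\OO$. So all elements of $Y$ have the same restriction to the space spanned by the reduction of $E_1\cap\fg(\OO)$, which has dimension $\dim E$.

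Lemma \ref{l:rigid} now shows that $\gamma$ is trivial, contrary to its choice. This proves Proposition \ref{p:insert}, and with it Theorem \ref{t:dc}.
\end{proof}

\end{document}
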